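\documentclass[10pt, a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Order Reduction for Volume-of-Fluid Methods]{A Counterexample to Second-Order Convergence of Piecewise Linear Volume-of-Fluid Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the standard piecewise linear volume-of-fluid methods, with LVIRA, ELVIRA, height function, or Youngs normals, do not converge with second order. A disc translated along a grid axis, at any fixed Courant number in $(0,1)$ other than $1/2$, is a counterexample. The largest interface error over any fixed time interval is at least a multiple of $h^{4/3}$ in the maximum norm and of $h^{13/7}$ in the $L^1$ norm. The product of these two errors is at least a multiple of $h^3$.
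\end{abstract}

\maketitle

\section{Introduction}

The volume-of-fluid (VOF) method \cite{HirtNichols81} is one of the main tools for computing flows with material interfaces. Its unknowns are the fractions of the cells of a fixed grid that are occupied by one fluid. In the piecewise linear version, each time step places a line segment in every partially filled cell and then transports the resulting polygons. This keeps the interface sharp and allows volume to be conserved exactly (cf., e.g., \cite{Youngs82,RiderKothe98,AulisaEtal07,WeymouthYue10}). Pilliod and Puckett \cite{PilliodPuckett04} proposed the exact reproduction of straight lines as a criterion for second-order accuracy. Their least squares reconstructions, LVIRA and ELVIRA, meet this criterion, whereas the older rule of Youngs does not. On the basis of the criterion and of numerical tests, the resulting advection schemes are generally regarded as second-order methods.

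The theory supports this view for a single reconstruction from exact data. Puckett \cite{Puckett10a,Puckett10b} proved second-order accuracy in the maximum norm for reconstructions based on column sums. Cohen, Dolbeault, Mula, and Somacal \cite{CohenEtal23} and Cohen, Mula, and Somacal \cite{CohenMulaSomacal24} proved stability and second-order $L^1$ estimates for best-fit reconstructions of LVIRA type. For the time-dependent problem, Zhang \cite{Zhang13} and Zhang and Fogelson \cite{ZhangFogelson16} developed a framework that bounds the total error by contributions from the reconstruction and from the transport. Remmerswaal and Veldman \cite{RemmerswaalVeldman22} proved a consistency estimate for one step. They point out that an extension to many steps requires an analysis of the reconstruction when its input carries the errors of earlier steps. To our knowledge, it has remained open whether second-order accuracy survives the $\calO(h^{-1})$ steps of an actual computation.

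We show that it does not. The example is the translation of a smooth shape, such as a disc, along a grid axis. The transport step is then exact, so the whole error is caused by repeated reconstruction. Let $E_1$ and $E_\infty$ be the largest $L^1$ and maximum norm errors over a fixed time interval, scaled so that second-order convergence means $\calO(h^2)$ for both. For every Courant number in $(0,1)$ other than $1/2$, every position of the grid, and all small $h$, we prove that
\[
E_\infty\ge Ch^{4/3},\qquad E_1\ge Ch^{13/7},\qquad E_1E_\infty\ge Ch^3
\]
with $C>0$. Second order fails in all intermediate $L^p$ norms as well. The results apply to LVIRA, ELVIRA, height functions, Youngs' rule, and any method that switches between them. A smooth parallel flow gives the same bounds for every CFL number in $(0,1]$.

The cause is a conflict between two features of the method. Where the interface runs through the middle of one row of cells, all these rules reduce to the finite volume scheme of Fromm \cite{Fromm68,vanLeer77}, whose flux error is proportional to the curvature. For a smooth graph this error would telescope. A VOF method, however, conserves volume in each row separately, and so the misplaced fluid cannot follow the interface into the next row. Near a horizontal tangent the interface stays in each row for many cells, and a large error builds up. The relevant length $h^{2/3}$ is the dispersive scale familiar from second-order difference schemes with nonsmooth data \cite{BrennerEtal75}. The main difficulty is to exclude small fragments of fluid in neighboring rows, since they could alter the normals and cancel the flux error. We show that either such fragments are absent or the error is already large. No stability estimate for the nonlinear scheme is needed.

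Section \ref{sec-problem} states the advection problem, and Section \ref{sec-prelim} introduces the grid and describes the interface near its highest point. Section \ref{sec-method} defines the methods and isolates the two properties of the reconstruction that we use. The lower bounds are proved in Section \ref{sec-analysis}. The appendix verifies the two properties for the classical rules.

\section{The interface advection problem}\label{sec-problem}

Let $\Omega\subset\bbR^2$ be a bounded domain with $C^3$ boundary, and let $T>0$. We consider the transport equation
\begin{equation}\label{eqn:Transport}
\p_t\chi+\p_x\chi=0\quad\text{in }\bbR^2\times(0,T],\qquad \chi(\cdot,0)=\chi_\Omega.
\end{equation}
Its solution is the characteristic function of $\Omega(t)=\Omega+(t,0)$. We call this set the fluid and its complement the void.

We assume that $\overline\Omega$ has a unique highest point $(x_*,y_*)$ and that the curvature $\kappa$ of $\p\Omega$ is positive there. This holds for a disc, and for every convex domain with positive curvature in any orientation. There then exist $\delta_0>0$, an open interval $I$ containing $x_*$, and $g\in C^3(\overline I)$, with $g=y_*-\delta_0$ on $\p I$, such that
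\begin{equation}\label{eqn:Cap}
\Omega\cap\{y>y_*-\delta_0\}=\{(x,y):\ x\in I,\ y_*-\delta_0<y<g(x)\},\qquad \frac\kappa2\le -g''\le 2\kappa.
\end{equation}

\section{Preliminaries}\label{sec-prelim}

\subsection{Grid and Volume Fractions}
We use a square grid of width $h$ and the time levels $t_n=nch$ for $0\le n\le N:=\lfloor T/(ch)\rfloor$. The Courant number $c$ is fixed and satisfies
\begin{equation}\label{eqn:Courant}
0<c<1,\qquad c\neq\tfrac12.
\end{equation}
From now on, lengths are measured in units of $h$. The cells, the exact fluid region, and the exact volume fractions are
\[
Q_{j,k}=[j,j+1]\times[k,k+1],\qquad A^n=h^{-1}\Omega+(cn,0),\qquad \bar f^n_{j,k}=|A^n\cap Q_{j,k}|,
\]
where $j,k\in\bbZ$ and $|\cdot|$ denotes area. The cells with second index $k$ form row $k$. We fix an integer $r\ge1$, which will be the radius of the reconstruction stencil.

We write $a\lesssim b$ if $a\le Cb$, where $C>0$ depends only on the shape of $\Omega$, on $T$ and $c$, and on the constants $r$, $\eta_0$, $\alpha_i$ of the reconstruction (see Section \ref{sec-structure}). In particular, $C$ does not depend on $h$ or on the position of $\Omega$ relative to the grid. If $a\lesssim b\lesssim a$, we write $a\approx b$.

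\subsection{Rows near the Highest Point}
In grid units, the upper part of $\p A^0$ is the graph of $G(x)=g(hx)/h$, whose maximum is $Y=y_*/h$. By \eqref{eqn:Cap},
\begin{equation}\label{eqn:GBounds}
\frac{\kappa h}2\le -G''\le2\kappa h,\qquad |G'''|\lesssim h^2.
\end{equation}
We select the rows in which the slope of this graph is comparable to a parameter $s$. Set $K=(2/T)^{1/3}$, and for
\begin{equation}\label{eqn:sRange}
Kh^{1/3}\le s\le s_0
\end{equation}
define
\begin{equation}\label{eqn:RowsDef}
m=\lceil s^{-3}\rceil,\qquad \calR=\{k\in\bbZ:\ 2s^2/h\le Y-k\le 3s^2/h\}.
\end{equation}
Here $s_0\le1$ is a small constant, and we always assume that $h\le h_0$ for a second small constant $h_0$. Both will be decreased finitely many times. Hidden constants never depend on $s$.

\begin{lemma}\label{lem:Rows}
We have $m\le N$ and $\#\calR\approx s^2/h$. For $k\in\calR$, the strip $|y-k|\le2r+2$ lies in $\{Y-\delta_0/(2h)\le y<Y\}$, and
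\begin{equation}\label{eqn:Slope}
\sqrt\kappa\,s\le|G'(x)|\le4\sqrt\kappa\,s\qquad\text{whenever }|G(x)-k|\le 2r+2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:sRange}, $m\le2s^{-3}\le T/h$, and so $m\le N$. Moreover, $s^2/h\ge K^2h^{-1/3}\ge2r+2$ for small $h$. This gives $\#\calR\approx s^2/h$. It also shows that $s^2/h\le Y-y\le4s^2/h$ in the strip, which proves the inclusion if $8s_0^2\le\delta_0$. Finally, we integrate $((G')^2)'=2G''G'$ from the maximum point and use \eqref{eqn:GBounds} to get
\[
\kappa h(Y-G)\le (G')^2\le4\kappa h(Y-G).
\]
This implies \eqref{eqn:Slope}.
\end{proof}

Each grid line $y=l$ in such a strip meets $\p A^0$ in exactly two points. We denote their abscissas by $X_l^-<x_*/h<X_l^+$. As $l$ increases, $X_l^-$ increases and $X_l^+$ decreases.

\section{Piecewise Linear Volume-of-Fluid Methods}\label{sec-method}

The method starts from $f^0=\bar f^0$. Given fractions $f^n_{j,k}\in[0,1]$, it builds a set $A_h^n$ cell by cell. A cell with fraction $0$ is empty, and a cell with fraction $1$ is full. Every other cell is called mixed. In a mixed cell, $A_h^n$ coincides with a half-plane that cuts off the area $f^n_{j,k}$. The new fractions are
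\begin{equation}\label{eqn:Update}
f^{n+1}_{j,k}=\big|A_h^n\cap\big([j-c,j+1-c]\times[k,k+1]\big)\big|.
\end{equation}
Equivalently,
\begin{equation}\label{eqn:FluxForm}
f^{n+1}_{j,k}=f^n_{j,k}-F^n_{j,k}+F^n_{j-1,k},\qquad F^n_{j,k}=\big|A_h^n\cap\big([j+1-c,j+1]\times[k,k+1]\big)\big|.
\end{equation}
For the velocity in \eqref{eqn:Transport}, the usual split and unsplit geometric advection algorithms \cite{RiderKothe98,PilliodPuckett04,WeymouthYue10} all reduce to \eqref{eqn:Update}. The exact fractions satisfy \eqref{eqn:FluxForm} with the fluxes $\bar F^n_{j,k}$ obtained by replacing $A_h^n$ with $A^n$.

We set $e^n=f^n-\bar f^n$ and
\begin{equation}\label{eqn:Ep}
E_p=h^{1+1/p}\max_{0\le n\le N}\|e^n\|_{\ell^p(\bbZ^2)},\qquad 1\le p\le\infty.
\end{equation}
Thus $E_1$ is the customary $L^1$ error of the volume fractions. A displacement of the interface by a physical distance $\delta\le h$ changes $\calO(h^{-1})$ fractions by $\calO(\delta/h)$. Second-order convergence therefore corresponds to $E_p\lesssim h^2$ for every $p$.

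\subsection{Reconstruction Rules}\label{sec-rules}
Consider a mixed cell $Q_{j,k}$, and translate it to $Q=Q_{0,0}$. Its block is the array $b_{i,l}=f^n_{j+i,k+l}$ with $|i|,|l|\le r$. The block of a half-plane $P$ is $B(P)_{i,l}=|P\cap Q_{i,l}|$. We write $|\cdot|_\infty$ for the maximum norm over a block and $\|\cdot\|$ for the Euclidean norm over its central $3\times3$ part. Each of the following rules selects the outward normal of $P$. The offset, always denoted by $\beta$, is then determined by $|P\cap Q|=b_{0,0}$.

\medskip
\noindent\emph{Youngs' rule} \cite{Youngs82,PilliodPuckett04}. The normal is a positive multiple of $(\nu_1,\nu_2)$, where
\begin{equation}\label{eqn:Youngs}
\nu_1=\sum_{l=-1}^1\omega_l(b_{-1,l}-b_{1,l}),\qquad \nu_2=\sum_{i=-1}^1\omega_i(b_{i,-1}-b_{i,1}),\qquad \omega_{\pm1}=1,\quad\omega_0=2.
\end{equation}

\noindent\emph{Height functions} \cite{ScardovelliZaleski03,Puckett10b}. A coordinate direction is chosen from \eqref{eqn:Youngs}, or from the same formula with unit weights. If $\nu_2>|\nu_1|$, then
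\begin{equation}\label{eqn:HF}
P=\{y\le\beta+ax\},\qquad a=\frac12\sum_{l=-r}^r(b_{1,l}-b_{-1,l}).
\end{equation}
The other directions are treated by rotation. The case $r=1$ is known as the centered columns rule, and we denote the half-plane \eqref{eqn:HF} with $r=1$ by $P_{\rm cc}$.

\medskip
\noindent\emph{LVIRA and ELVIRA} \cite{PilliodPuckett04}. LVIRA minimizes $\|B(P)-b\|$ over all normals. ELVIRA minimizes it over the candidates given by the backward, centered, and forward differences of the column sums and of the row sums of the $3\times3$ block. In the configurations considered below the fluid lies at the bottom of the block, and $P_{\rm cc}$ is a candidate for both rules. We use only the resulting inequality
\begin{equation}\label{eqn:LS}
\|B(P)-b\|\le\|B(P_{\rm cc})-b\|.
\end{equation}
In particular, ties may be broken arbitrarily.

\subsection{Structural Properties}\label{sec-structure}
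Let $S_1$ be the reflection $(x,y)\mapsto(1-x,y)$. Let $S_2$ be the reflection $(x,y)\mapsto(x,1-y)$, followed by the exchange of fluid and void. Both act on half-planes. We assume that there are numbers $\eta_0>0$ and $\alpha_i$ ($|i|\le r$), with
\begin{equation}\label{eqn:alpha}
\alpha_{-i}=-\alpha_i,\qquad \sum_i i\alpha_i=1,
\end{equation}
such that the half-plane $P$ chosen in a mixed cell with block $b$ has the following two properties.

\begin{itemize}
\item[(A1)] Suppose that $b_{i,l}=1$ for $l<0$, that $b_{i,l}=0$ for $l>0$, and that $|b_{i,0}-\frac12|\le\eta_0$, for all $|i|\le r$. Then
\[
P=\{y\le b_{0,0}+a(x-\tfrac12)\},\qquad a=\sum_i\alpha_ib_{i,0}.
\]
\item[(A2)] Let $0<\sigma\le\eta_0$, $0\le d\le1$, $P^*=\{y\le-\sigma(x+d)\}$, and $S\in\{{\rm id},S_1,S_2,S_1S_2\}$. If $|b-B(SP^*)|_\infty\le\eta_0\sigma$, then
\[
P=S\{y\le\beta-\sigma'x\}\qquad\text{for some }\sigma'\ge\sigma/3.
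\]
\end{itemize}

The first property says that the rule is a centered difference in the middle of a row. The second says that a small fragment next to the interface receives a slope of the correct sign. Both remain true if $\eta_0$ is decreased, and so we may assume that
\begin{equation}\label{eqn:eta0}
\eta_0\Big(1+\sum_i|\alpha_i|\Big)\le\frac12.
\end{equation}
The next lemma is proved in Appendix \ref{sec-appendix}.

\begin{lemma}[Classical Rules]\label{lem:Rules}
Youngs' rule, height functions, LVIRA, and ELVIRA satisfy {\rm(A1)--(A2)} with $\alpha_{\pm1}=\pm\frac12$ and $\alpha_i=0$ otherwise. Consequently, so does any rule that uses one of these four in each cell, such as the mixed Youngs-centered rule of \cite{AulisaEtal07}.
\end{lemma}

We use (A2) through the following consequence. Set
\[
w=\min\{c,1-c\},\qquad \eta=\min\{\eta_0,w^2/7\}.
\]
We call $Q\cap\{x\le w\}$ the left strip of the cell, and $Q\cap\{x\ge1-w\}$ its right strip.

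\begin{lemma}[Small Fragments]\label{lem:Fragments}
Let $0<\sigma\le\eta_0$ and $0\le d\le1$. Suppose that the block of a cell satisfies $|b-B(H)|_\infty\le\eta\sigma$ for a half-plane $H$. Then the following holds for the reconstruction in this cell, up to sets of zero area.
\begin{itemize}
\item[(i)] If $H=\{y\le-\sigma(x+d)\}$, the fluid lies in the left strip.
\item[(ii)] If $H=\{y\le\sigma(x-1-d)\}$, the fluid lies in the right strip.
\item[(iii)] If $H=\{y\le1+\sigma(x+d)\}$, the void lies in the left strip.
\item[(iv)] If $H=\{y\le1-\sigma(x-1-d)\}$, the void lies in the right strip.
\end{itemize}
\end{lemma}

\begin{proof}
The four half-planes are $P^*$, $S_1P^*$, $S_2P^*$, and $S_1S_2P^*$, so it suffices to prove (i). Since $B(P^*)_{0,0}=0$, we have $b_{0,0}\le\eta\sigma<1$. There is nothing to prove if $b_{0,0}=0$. Otherwise (A2) gives $P=\{y\le\beta-\sigma'x\}$ with $\sigma'\ge\sigma/3$. If $\beta>\sigma'w$, then $P\cap Q$ contains the triangle
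\[
\{0\le x\le w,\ 0\le y\le\sigma(w-x)/3\},
\]
whose area $\sigma w^2/6$ exceeds $b_{0,0}$. Hence $\beta\le\sigma'w$, which is the assertion.
\end{proof}

\section{Error Analysis}\label{sec-analysis}

Throughout this section we assume \eqref{eqn:Courant} and (A1)--(A2). Let $s$ satisfy \eqref{eqn:sRange}, and set $\theta=\eta\sqrt\kappa/2$. We call a row $k\in\calR$ \emph{accurate} if
\begin{equation}\label{eqn:Accurate}
|e^n_{j,l}|\le\theta s\qquad\text{for all } j\in\bbZ,\quad |l-k|\le2r,\quad 0\le n\le m.
\end{equation}
We show that every accurate row accumulates a definite amount of error during the first $m$ steps.

\subsection{Confinement of Mixed Cells}
Near an accurate row, no fragment of fluid or void can move away from the interface.

\begin{lemma}[Confinement]\label{lem:Confine}
Let $k\in\calR$ be accurate, $|l-k|\le r$, and $0\le n\le m$. Then
\begin{align}
f^n_{j,l}&=0 &&\text{if }\ j\ge X_l^++cn+1\ \text{ or }\ j+1\le X_l^-+cn-1,\label{eqn:Empty}\\
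f^n_{j,l}&=1 &&\text{if }\ j\ge X_{l+1}^-+cn+1\ \text{ and }\ j+1\le X_{l+1}^++cn-1.\label{eqn:Full}
\end{align}
\end{lemma}

\begin{proof}
We first check that Lemma \ref{lem:Fragments} applies near the four points
\[
(X_l^++cn,\,l),\qquad (X_l^-+cn,\,l),\qquad (X_{l+1}^-+cn,\,l+1),\qquad (X_{l+1}^++cn,\,l+1)
\]
at which $\p A^n$ enters or leaves row $l$. Let $H$ be the half-plane below the tangent at one of these points, and let $\sigma$ be the modulus of its slope. By \eqref{eqn:Slope}, we have $\sqrt\kappa\,s\le\sigma\le\eta_0$ if $s_0$ is small. Consider a cell of row $l$ at horizontal distance $d\le1$ from the point. Over the block of this cell, the vertical distance between the graph and its tangent is at most $\kappa h(r+2)^2$, by \eqref{eqn:GBounds}. For small $h$ this is at most $\theta s$, by \eqref{eqn:sRange}. Together with \eqref{eqn:Accurate}, we obtain
\[
|b-B(H)|_\infty\le2\theta s\le\eta\sigma.
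\]
Thus cases (i) and (iii) of Lemma \ref{lem:Fragments} apply to such cells on the right of the first and third points, respectively. Cases (ii) and (iv) apply to such cells on the left of the second and fourth points.

We now argue by induction. Both assertions hold for $n=0$ because $f^0=\bar f^0$. Assume that they hold for some $n<m$. The rectangle in \eqref{eqn:Update} that determines $f^{n+1}_{j,l}$ is the union of
\[
D'=[j-c,j]\times[l,l+1]\qquad\text{and}\qquad D''=[j,j+1-c]\times[l,l+1].
\]
By the choice of $w$, the set $D'$ does not overlap the left strip of $Q_{j-1,l}$, and $D''$ does not overlap the right strip of $Q_{j,l}$.

\smallskip
\noindent\textit{Case 1:} $j\ge X_l^++c(n+1)+1$. The cell $Q_{j,l}$ is empty at step $n$. Put $d=j-1-X_l^+-cn$, so that $d\ge c$. If $d\ge1$, then $Q_{j-1,l}$ is also empty. If $d<1$, its fluid lies in its left strip by (i). In both cases $f^{n+1}_{j,l}=0$.

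\smallskip
\noindent\textit{Case 2:} $j+1\le X_l^-+c(n+1)-1$. The cell $Q_{j-1,l}$ is empty at step $n$. Put $d=X_l^-+cn-j-1$, so that $d\ge1-c$. If $d\ge1$, then $Q_{j,l}$ is also empty. If $d<1$, its fluid lies in its right strip by (ii). Again $f^{n+1}_{j,l}=0$.

\smallskip
\noindent\textit{Case 3:} $j$ satisfies both conditions in \eqref{eqn:Full} at step $n+1$. At step $n$, the index $j-1$ satisfies the second condition, and $d=j-1-X_{l+1}^--cn\ge c$. Hence $Q_{j-1,l}$ is full if $d\ge1$, and its void lies in its left strip by (iii) if $d<1$. Likewise, at step $n$ the index $j$ satisfies the first condition, and $d'=X_{l+1}^++cn-j-1\ge1-c$. Hence $Q_{j,l}$ is full if $d'\ge1$, and its void lies in its right strip by (iv) if $d'<1$. Therefore $D'$ and $D''$ are filled with fluid, and $f^{n+1}_{j,l}=1$.
\end{proof}

\subsection{Flux Estimates}
Fix an accurate row $k$. In this subsection we omit the row index from $f$, $\bar f$, $e$, $F$, and $\bar F$. Let $z\in(X_{k+1}^+,X_k^+)$ be the point with $G(z)=k+\frac12$, and set
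\[
L=\frac{\eta_0}{16\sqrt\kappa\,s}.
\]
By \eqref{eqn:Slope}, the distances from $z$ to $X_{k+1}^+$ and to $X_k^+$ lie between $(8\sqrt\kappa\,s)^{-1}$ and $(2\sqrt\kappa\,s)^{-1}$. They are therefore at least $4L$. We take $s_0$ so small that $L\ge r+3$ and $\theta s\le\eta_0/2$. Then
\begin{equation}\label{eqn:Middle}
X_{k+1}^++1\le x\le X_k^+-1\quad\text{and}\quad|G(x)-k-\tfrac12|\le\frac{\eta_0}2\qquad\text{for }|x-z|\le2L.
\end{equation}
For a sequence $v=(v_j)_{j\in\bbZ}$, define the linear flux
\[
\calF(v)_j=cv_j+\frac{c(1-c)}2\sum_i\alpha_iv_{j+i}.
\]
For the classical rules, this is the flux of Fromm's scheme. We also set
\[
\gamma=\frac{c(1-c)(1-2c)}{12},
\]
which is nonzero by \eqref{eqn:Courant}.

\begin{lemma}[Flux Defect]\label{lem:Flux}
If $0\le n\le m$ and $|j-z-cn|\le L+1$, then
\begin{equation}\label{eqn:FluxDefect}
F^n_j-\bar F^n_j=\calF(e^n)_j+\rho^n_j,\qquad\text{where}\quad {\rm sgn}(\gamma)\,\rho^n_j\ge\frac{|\gamma|\kappa h}4.
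\end{equation}
\end{lemma}

\begin{proof}
All points in the block of $Q_{j,k}$ satisfy $|x-cn-z|\le2L$. We combine \eqref{eqn:Middle} with Lemma \ref{lem:Confine} and the ordering of the points $X_l^\pm$. It follows that the cells of the block above row $k$ are empty and that those below row $k$ are full. By \eqref{eqn:Middle} and \eqref{eqn:Accurate}, the fractions in row $k$ of the block are within $\eta_0$ of $\frac12$. Hence (A1) applies. By \eqref{eqn:alpha} and \eqref{eqn:eta0}, the reconstructed segment joins the two vertical sides of the cell. Integrating its height over $[j+1-c,j+1]$ gives $F_j^n=\calF(f^n)_j$. The identity in \eqref{eqn:FluxDefect} therefore holds with
\[
\rho_j^n=\calF(\bar f^n)_j-\bar F^n_j.
\]

Put $q(\xi)=G(j+\frac12+\xi-cn)-k$. Since $0<q<1$ on the block, we have $\rho_j^n=\Lambda(q)$, where
\[
\Lambda(q)=c\int_{-1/2}^{1/2}q\,d\xi+\frac{c(1-c)}2\sum_i\alpha_i\int_{i-1/2}^{i+1/2}q\,d\xi-\int_{1/2-c}^{1/2}q\,d\xi.
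\]
By \eqref{eqn:alpha}, $\Lambda(1)=\Lambda(\xi)=0$ and
\[
\Lambda(\xi^2/2)=\frac c{24}-\Big(\frac c8-\frac{c^2}4+\frac{c^3}6\Big)=-\gamma.
\]
Taylor's theorem and \eqref{eqn:GBounds} now give $\rho_j^n=-\gamma q''(0)+\calO(h^2)$, with $-q''(0)\ge\kappa h/2$. This proves the inequality for small $h$.
\end{proof}

Next we sum these defects against a cutoff function that moves with the flow. Define
\[
W_k^n=\{j\in\bbZ:\ X_{k+1}^+\le j-cn\le X_k^++1\},
\]
and note that $\#W_k^n\lesssim s^{-1}$ by \eqref{eqn:Slope}.

\begin{lemma}[Accumulation in a Row]\label{lem:Accumulate}
Every accurate row $k$ satisfies
\begin{equation}\label{eqn:Accumulate}
mh\lesssim\sum_{j\in W_k^m}|e^m_{j,k}|+s^3\sum_{n=0}^{m-1}\sum_{j\in W_k^n}|e^n_{j,k}|.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing function $\Psi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Set
\[
\psi_j^n=\Psi\Big(\frac{j-z-cn}L\Big),\qquad \Sigma^n=\sum_je_j^n\psi_j^n.
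\]
By \eqref{eqn:Empty} and \eqref{eqn:Middle}, only indices $j\in W_k^n$ contribute to $\Sigma^n$. Thus
\begin{equation}\label{eqn:SigmaEnds}
\Sigma^0=0,\qquad|\Sigma^m|\le\sum_{j\in W_k^m}|e_j^m|.
\end{equation}

Let $n<m$, and put $\Delta_j=\psi^{n+1}_{j+1}-\psi^{n+1}_j$. These numbers are nonnegative, their sum is one, and they vanish unless $|j-z-cn|\le L+1$. Summation by parts in \eqref{eqn:FluxForm} and Lemma \ref{lem:Flux} yield
\begin{equation}\label{eqn:SigmaStep}
\Sigma^{n+1}-\Sigma^n=\sum_je_j^n(\psi_j^{n+1}-\psi_j^n)+\sum_j(F_j^n-\bar F_j^n)\Delta_j
=\sum_j\rho_j^n\Delta_j+\sum_j\varepsilon_je_j^n,
\end{equation}
where
\[
\varepsilon_j=\psi_j^{n+1}-\psi_j^n+c\Delta_j+\frac{c(1-c)}2\sum_i\alpha_i\Delta_{j-i}.
\]
In terms of $\varphi(t)=\Psi\big((j+t-z-c(n+1))/L\big)$, this reads
\[
\varepsilon_j=\varphi(0)-\varphi(c)+c\big(\varphi(1)-\varphi(0)\big)+\frac{c(1-c)}2\sum_i\alpha_i\big(\varphi(1-i)-\varphi(-i)\big).
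\]
The right-hand side vanishes if $\varphi$ is replaced by $1$ or $t$, because $\sum_i\alpha_i=0$. It also vanishes for $t^2$, because
\[
-c^2+c+\frac{c(1-c)}2\sum_i\alpha_i(1-2i)=0.
\]
Consequently, $|\varepsilon_j|\lesssim\|\varphi'''\|_{L^\infty}\lesssim s^3$. Moreover, $\varepsilon_j=0$ unless $|j-z-cn|\le L+r+1$, and in that case $j\in W_k^n$ by \eqref{eqn:Middle}. We conclude from \eqref{eqn:SigmaStep} and \eqref{eqn:FluxDefect} that
\[
{\rm sgn}(\gamma)\,(\Sigma^{n+1}-\Sigma^n)\ge\frac{|\gamma|\kappa h}4-Cs^3\sum_{j\in W_k^n}|e_j^n|.
\]
Summing over $0\le n<m$ and using \eqref{eqn:SigmaEnds} gives \eqref{eqn:Accumulate}.
\end{proof}

\subsection{Lower Bounds}
We now obtain a lower bound whether or not most rows are accurate.

\begin{lemma}\label{lem:Alternative}
Let $s$ satisfy \eqref{eqn:sRange}, and let $1\le p\le\infty$. If at least half of the rows in $\calR$ are accurate, then
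\begin{equation}\label{eqn:Alt1}
E_p\gtrsim h^2s^{-2+1/p}.
\end{equation}
Otherwise,
\begin{equation}\label{eqn:Alt2}
E_p\gtrsim h\,s^{1+5/p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M_p=\max_{0\le n\le m}\|e^n\|_{\ell^p}$. Since $m\le N$, we have $E_p\ge h^{1+1/p}M_p$.

\smallskip
\noindent\textit{Estimate} \eqref{eqn:Alt1}: We sum \eqref{eqn:Accumulate} over the accurate rows, whose number is comparable to $s^2/h$. For each $n$, the sets $W_k^n$ of these rows contain $\calO(s/h)$ cells in total. H\"older's inequality and the bounds $1\le ms^3\le2$ give
\[
s^{-1}\le mh\,\frac{s^2}h\lesssim(1+ms^3)\Big(\frac sh\Big)^{1-1/p}M_p\lesssim\Big(\frac sh\Big)^{1-1/p}M_p.
\]
This proves \eqref{eqn:Alt1}.

\smallskip
\noindent\textit{Estimate} \eqref{eqn:Alt2}: For each row $k\in\calR$ that is not accurate, there is a triple $(n,j,l)$ with $0\le n\le m$, $|l-k|\le2r$, and $|e^n_{j,l}|>\theta s$. One triple serves at most $4r+1$ rows. Hence $M_\infty>\theta s$, and for $p<\infty$,
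\[
(m+1)M_p^p\ge\frac{\#\calR}{2(4r+1)}\,(\theta s)^p.
\]
Since $\#\calR/(m+1)\approx s^5/h$, we obtain $M_p\gtrsim s\,(s^5/h)^{1/p}$. This proves \eqref{eqn:Alt2}.
\end{proof}

\begin{theorem}[Order Reduction]\label{thm:Main}
Let $\Omega$ be as in Section \ref{sec-problem}, let $T>0$, and let $c\in(0,1)\setminus\{\frac12\}$. Suppose that the reconstruction satisfies {\rm(A1)--(A2)}, as do all the rules in Lemma \ref{lem:Rules}. Then, for all sufficiently small $h$ and every position of the grid, the method \eqref{eqn:Update} satisfies
\begin{equation}\label{eqn:Main}
E_p\gtrsim h^{\frac{4+9/p}{3+4/p}},\qquad1\le p\le\infty.
\end{equation}
In particular,
\[
E_1\gtrsim h^{13/7},\qquad E_2\gtrsim h^{17/10},\qquad E_\infty\gtrsim h^{4/3},
\]
and $h^{-2}E_p\to\infty$ as $h\to0$ for every $p$.
\end{theorem}

\begin{proof}
Take $s=Kh^{1/(3+4/p)}$. Then $Kh^{1/3}\le s\le Kh^{1/7}$, and so \eqref{eqn:sRange} holds for small $h$. With this choice, the right-hand sides of \eqref{eqn:Alt1} and \eqref{eqn:Alt2} are both comparable to that of \eqref{eqn:Main}.
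\end{proof}

The next result shows that the orders of convergence in $L^1$ and in the maximum norm add up to at most three.

\begin{theorem}\label{thm:Product}
Under the assumptions of Theorem \ref{thm:Main},
\[
E_1E_\infty\gtrsim h^3.
\]
In particular, if $E_\infty\lesssim h^{4/3}$, then $E_1\gtrsim h^{5/3}$.
\end{theorem}

\begin{proof}
Set $s=\max\{Kh^{1/3},E_\infty/(\theta h)\}$. By Theorem \ref{thm:Main}, $s\lesssim E_\infty/h$. If $s\le s_0$, then every row in $\calR$ is accurate, and \eqref{eqn:Alt1} gives $E_1\gtrsim h^2/s\gtrsim h^3/E_\infty$. If $s>s_0$, then $E_\infty\gtrsim h$, and the result follows from $E_1\ge hE_\infty$.
\end{proof}

These estimates carry over to the reconstructed region in physical units, $\Omega_h^n=hA_h^n$. We denote the symmetric difference of two sets by $\triangle$.

\begin{corollary}\label{cor:Geometric}
Under the assumptions of Theorem \ref{thm:Main},
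\[
\max_{0\le n\le N}|\Omega_h^n\,\triangle\,\Omega(t_n)|\gtrsim h^{13/7},\qquad
\max_{0\le n\le N}\ \sup_{\zeta\in\Omega_h^n\triangle\Omega(t_n)}{\rm dist}\big(\zeta,\p\Omega(t_n)\big)\gtrsim h^{4/3}.
\]
\end{corollary}

\begin{proof}
In each cell, $h^2|e^n_{j,k}|\le|(\Omega_h^n\,\triangle\,\Omega(t_n))\cap hQ_{j,k}|$. Summation shows that the first quantity is at least $E_1$. Let $\delta$ be the second quantity; we may assume that $\delta\le h$. The $\delta$-neighborhood of the smooth curve $\p\Omega(t_n)$ meets a cell of width $h$ in an area $\calO(h\delta)$. Hence $E_\infty\lesssim\delta$, and both claims follow from Theorem \ref{thm:Main}.
\end{proof}

Condition \eqref{eqn:Courant} concerns only the local Courant number at the highest point. A special choice of the global CFL number therefore does not restore second order. To see this, let $U:\bbR\to(0,1]$ be smooth, with $\max U=1$ and $U(y)=\frac13$ for $|y-y_*|\le\delta_0$.

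\begin{corollary}\label{cor:CFL}
Let $\Omega$ be transported by the divergence-free velocity $(U(y),0)$, with time step $\lambda h$ for any fixed $\lambda\in(0,1]$. Assume {\rm(A1)--(A2)}, and assume that the advection algorithm reduces to \eqref{eqn:Update}, with $c=\lambda/3$, in the cells contained in $|y-y_*|\le\delta_0/2$. Then the errors over $[0,T]$ satisfy the bounds of Theorems \ref{thm:Main} and \ref{thm:Product}.
\end{corollary}

\begin{proof}
The number $c=\lambda/3$ satisfies \eqref{eqn:Courant}, and $m\lambda h\le T$. By Lemma \ref{lem:Rows}, the proofs above use the update and the form of the exact solution only in the strip $|y-y_*|\le\delta_0/2$. There, in grid units, both are unchanged.
\end{proof}

\begin{remark}
Our results are lower bounds for the largest error over the time levels in $[0,T]$; they do not give a bound at one prescribed time. We prove no upper bounds and do not claim that the exponents are optimal. Indeed, by Theorem \ref{thm:Product}, no method considered here attains both $13/7$ and $4/3$. For uniform translation with $c=\frac12$ we have $\gamma=0$, and the argument gives no information. We also note that $|\gamma|\le1/(72\sqrt3)$ for all $c\in(0,1)$. The small size of this coefficient may explain why second-order rates are observed on grids of moderate size.
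\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:Rules}}\label{sec-appendix}

We take $\eta_0$ sufficiently small, depending only on $r$. The formulas \eqref{eqn:Youngs}--\eqref{eqn:HF} and the inequality \eqref{eqn:LS} are invariant under $S_1$ and $S_2$. It therefore suffices to verify (A2) for $S={\rm id}$.

In the setting of (A2), write $b^*=B(P^*)$. For $-1\le x\le2$, the line $\p P^*$ stays in rows $-1$ and $0$. Hence
\begin{equation}\label{eqn:bstar}
b^*_{0,0}=0,\qquad 1-b^*_{1,-1}=\sigma\big(d+\tfrac32\big),\qquad\sum_{l=-1}^1(b^*_{-1,l}-b^*_{1,l})=2\sigma.
\end{equation}
Each term of the last sum is nonnegative, and the corresponding terms with $|l|>1$ vanish.

\medskip
\noindent{\bf Step 1: Youngs' rule.}
In the setting of (A1), $\nu_1=2(b_{-1,0}-b_{1,0})$ and $\nu_2=4$. The slope is therefore
\[
a_{\rm cc}:=\tfrac12(b_{1,0}-b_{-1,0}).
\]
Since $|a_{\rm cc}|\le\eta_0$, the volume constraint gives the half-plane stated in (A1). In the setting of (A2), \eqref{eqn:bstar} yields $\nu_1\ge2\sigma-8\eta_0\sigma$, while $0<\nu_2\le4$. Thus $\sigma'=\nu_1/\nu_2\ge\sigma/3$.

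\medskip
\noindent{\bf Step 2: Height functions.}
In both settings, and for either choice of weights, $\nu_2\ge2$ and $|\nu_1|=\calO(\eta_0)$. Hence \eqref{eqn:HF} is used. In the setting of (A1), it gives the slope $a_{\rm cc}$. In the setting of (A2), it gives $|\sigma'-\sigma|\le(2r+1)\eta_0\sigma$ by \eqref{eqn:bstar}, and so $\sigma'\ge\sigma/3$.

\medskip
\noindent{\bf Step 3: Column sums of a half-plane.}
For the least squares rules we use the exactness of column sums for lines (cf.~\cite{PilliodPuckett04,Puckett10a}) in the following form. Suppose that a half-plane $P$ satisfies
\begin{equation}\label{eqn:Corners}
B(P)_{i,-1}>\tfrac12>B(P)_{i,1}\qquad\text{for }i=\pm1.
\end{equation}
Then
\begin{equation}\label{eqn:Columns}
P=\{y\le\beta+ax\},\qquad a=\frac12\sum_{l=-1}^1\big(B(P)_{1,l}-B(P)_{-1,l}\big).
\end{equation}
Indeed, a half-plane covers more than half of a square exactly when its interior contains the center. By \eqref{eqn:Corners}, $P$ lies below a line that crosses $x=-\frac12$ and $x=\frac32$ at heights in $(-\frac12,\frac32)$. Thus $|a|<1$, and the line stays between $y=-1$ and $y=2$ for $-1\le x\le2$. The sum over column $i$ of the $3\times3$ block is therefore $1+\beta+a(i+\frac12)$, which gives \eqref{eqn:Columns}.

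\medskip
\noindent{\bf Step 4: Property (A1) for LVIRA and ELVIRA.}
The line $\p P_{\rm cc}$ stays in row $0$ for $-1\le x\le2$. Hence, by \eqref{eqn:LS},
\[
\|B(P)-b\|\le\|B(P_{\rm cc})-b\|=\sqrt2\,\big|b_{0,0}-\tfrac12(b_{1,0}+b_{-1,0})\big|\le3\eta_0.
\]
In particular \eqref{eqn:Corners} holds, and \eqref{eqn:Columns} gives $|a-a_{\rm cc}|\le\frac{\sqrt6}2\cdot3\eta_0$. Thus $|a|\le5\eta_0$. By the volume constraint, $\p P$ has height $b_{0,0}$ at some $x\in[0,1]$, so this line also stays in row $0$ for $-1\le x\le2$. Consequently,
\[
\|B(P)-b\|^2=(b_{0,0}+a-b_{1,0})^2+(b_{0,0}-a-b_{-1,0})^2=\|B(P_{\rm cc})-b\|^2+2(a-a_{\rm cc})^2.
\]
A second application of \eqref{eqn:LS} yields $a=a_{\rm cc}$.

\medskip
\noindent{\bf Step 5: Property (A2) for LVIRA and ELVIRA.}
By Step 2 with $r=1$, we have $P_{\rm cc}=\{y\le\beta_{\rm cc}-\sigma_{\rm cc}x\}$ with $|\sigma_{\rm cc}-\sigma|\le3\eta_0\sigma$. Since $0<b_{0,0}\le\eta_0\sigma<\sigma_{\rm cc}/2$, the set $P_{\rm cc}\cap Q$ is a triangle, and
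\[
\beta_{\rm cc}=\sqrt{2\sigma_{\rm cc}b_{0,0}}\le2\sqrt{\eta_0}\,\sigma.
\]
For $-1\le x\le2$, the vertical distance between $\p P_{\rm cc}$ and $\p P^*$ is therefore at most $(d+2\sqrt{\eta_0}+6\eta_0)\sigma$. The same number bounds $\sum_l|B(P_{\rm cc})_{i,l}-b^*_{i,l}|$ for each of the three columns $i=-1,0,1$. Using \eqref{eqn:LS} and $\|b-b^*\|\le3\eta_0\sigma$, we find
\begin{equation}\label{eqn:LSClose}
\|B(P)-b^*\|\le\|B(P_{\rm cc})-b^*\|+2\|b-b^*\|\le\big(\sqrt3\,d+C\sqrt{\eta_0}\big)\sigma
\end{equation}
with an absolute constant $C$. Since $\sigma\le\eta_0$, this implies \eqref{eqn:Corners}, and so $P=\{y\le\beta-\sigma'x\}$ for some $\sigma'\in\bbR$.

It remains to bound $\sigma'$ from below. By \eqref{eqn:bstar}, \eqref{eqn:LSClose}, and $d\le1$, the void in the lower right cell $[1,2]\times[-1,0]$ satisfies
\begin{equation}\label{eqn:Void}
1-B(P)_{1,-1}\ge\Big(\frac32-(\sqrt3-1)d-C\sqrt{\eta_0}\Big)\sigma\ge\frac\sigma2.
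\end{equation}
Because $|P\cap Q|>0$, the function $\beta-\sigma'x$ is positive at some $x\in[0,1]$. If $\sigma'\le0$, it is positive on $[1,2]$, which contradicts \eqref{eqn:Void}. Hence $\sigma'>0$ and $\beta>0$, and
\[
1-B(P)_{1,-1}\le\int_1^2\sigma'x\,dx=\frac32\sigma'.
\]
Together with \eqref{eqn:Void}, this gives $\sigma'\ge\sigma/3$. \qed

\end{document}
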